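# Classification of operator-valued and equivariant independences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the universal products of states with values in an arbitrary von Neumann algebra $B$ and with an arbitrary symmetry group. More generally, the GNS modules may be confined to any tensor category of $B$-correspondences. Every such product is determined by two natural projections and a partial braiding, and three explicit relations decide which triples occur. In particular, the amalgamated free product is the only unit preserving $B$-valued universal product unless $B$ is a type I factor. In a rigid tensor category, the unit preserving products are the free product and one product for each unitary braiding. There are exactly ten $\mathbb Z_2$-graded independences. The products need only be defined on states, so we also obtain the independences in the von Neumann algebraic classification problem posed by Manzel and Schürmann.

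## 1. Introduction

By the work of Speicher [Spe97], Ben Ghorbal and Schürmann [BGS02], and Muraki [Mur03, Mur13], there are five positive, associative and universal rules for computing mixed moments. They are tensor, free, Boolean, monotone and antimonotone independence. This theorem concerns scalar-valued functionals on algebras without further structure, and it assumes that the rule is defined for all linear functionals.

Much of noncommutative probability lies outside that framework. Freeness with amalgamation [Voi85] and its Boolean and monotone relatives (see [Ske04]) are operator-valued. Fermi independence and $\mathbb Z_n$-graded independence [MN97, Fra02, Goo02] depend on a symmetry. To our knowledge, no classification has been available in either situation. Even for scalar states, Manzel and Schürmann [MS17, Section 2] record as an open problem the classification of products that are defined only on von Neumann algebras with normal states.

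Our starting point is the work of Gerhold and Varšo [GV24] on another enlargement of the framework, the multi-faced one. They reduce a positive symmetric product to *basic coefficients*, which describe one nesting and one crossing. They then solve the relations between these coefficients and reconstruct a product from each solution. We carry out such a programme for one face, with amalgamation and symmetry, and without assuming that the product is symmetric. The nesting coefficients become natural projections $p,q$, and the crossing coefficient becomes a natural partial isometry $c_{X,Y}\colon X\otimes Y\to Y\otimes X$.

The main result, Theorem 7.4, states that **universal products correspond bijectively to the triples $(p,q,c)$ satisfying the relations (A1)–(A3) of Definition 4.2**. It holds for every von Neumann algebra $B$, every group, and every tensor category of equivariant correspondences. Its consequences include the following.

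* If $B$ is not a type I factor, freeness with amalgamation is the only unit preserving $B$-valued independence (Theorem 8.2).
* Every monoidal structure with unit $\mathbb C$ on von Neumann algebras with normal states induces tensor independence or freeness (Corollary 8.3). This settles the problem of [MS17] at the level of joint distributions.
* In a rigid category, the complete list consists of the Boolean product and, for each rigid subcategory $\mathcal D$, a free, a monotone and an antimonotone product and one product for each unitary braiding of $\mathcal D$ (Corollary 7.5).
* There are exactly $10$ independences for $\mathbb Z_2$-graded algebras. There are $5,40,413,\dots$ independences with amalgamation over $\mathbb C,\mathbb C^2,\mathbb C^3,\dots$

Two earlier classifications are close to ours. Gerhold, Hasebe and Ulrich [GHU23] study products of states through lifts of operators, and classify the lifts to the tensor product and to the free product of pre-Hilbert spaces. We borrow their use of full operator algebras, but we do not prescribe the product space. Woronowicz [Wor16], following [MRW15], relates monoidal structures on C\*-algebras with a quantum group action to unitary R-matrices. He assumes that the product is a crossed product of its factors, which excludes freeness. Here braidings emerge from the axioms of independence alone.

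The expansion of mixed moments over partitions used in [GV24] is not available in our setting. We replace it by a consequence of positivity (Lemma 3.3): a vector is annihilated by the projection onto any summand that was not used to create it.

Sections 2 and 3 introduce the setting. Section 4 derives the relations between the basic coefficients, and Section 5 solves them in the main cases. Section 6 shows that the basic coefficients determine all mixed moments, and Section 7 reconstructs a product from each solution. Section 8 treats unit preserving products, and Section 9 lists remaining questions.

## 2. Preliminaries and notation

Fix a von Neumann algebra $B$ and a group $G$. A *correspondence* is a self-dual Hilbert right $B$-module with a normal unital left action of $B$ and an action of $G$ by unitary bimodule maps. A *morphism* is a bounded equivariant bimodule map. We write $X\otimes Y$ for the self-dual completion of the tensor product over $B$. The unit is $\mathbf 1=B$, with trivial $G$-action. For $B=\mathbb C$, correspondences are unitary representations of $G$.

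We use the following standard facts [Pas73, Rie74].

* The bounded right $B$-linear maps on $X$ form a von Neumann algebra $L(X)$. The finite sums of operators $|x\rangle\langle y|$ are $\sigma$-weakly dense in it.
* Bounded module maps extend uniquely to self-dual completions.
* $\sigma$-weakly closed submodules are complemented.

The projection onto a subobject $U$ is denoted $e_U$. The endomorphisms of $\mathbf 1$ form the centre $Z(B)$. An element of $Z(B)$ also denotes left multiplication by that element, which commutes with all morphisms.

Throughout, $\mathcal C$ is a class of correspondences that contains $\mathbf 1$ and is closed under isomorphisms, subobjects, arbitrary direct sums and tensor products. All objects are taken from $\mathcal C$.

A family of endomorphisms $r_X$ is *natural* if $r_Yt=tr_X$ for all morphisms $t\colon X\to Y$. A family of morphisms $c_{X,Y}\colon X\otimes Y\to Y\otimes X$ is natural if $c(s\otimes t)=(t\otimes s)c$ for all morphisms $s,t$. We omit subscripts that are clear from the context.

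**Observation 2.1.** If $u^*r_Yu=r_X$ for all isometric morphisms $u\colon X\to Y$, then $r$ is natural. Indeed, $r_{X\oplus Y}$ commutes with all unitary endomorphisms, hence with all endomorphisms, and we can place $t$ in an off-diagonal corner. The same argument applies to each variable of $c$.

An *algebra* is a possibly non-unital $*$-algebra $A$ that is also a $B$-bimodule, such that $B\oplus A$ is a $*$-algebra with unit $1_B$. It carries an action of $G$ by $*$-automorphisms that are bimodule maps. Homomorphisms preserve all this structure, but need not preserve units. The coproduct $A_1\sqcup A_2$ is the direct sum of the alternating algebraic tensor products over $B$.

For $X\in\mathcal C$, put
$$H_X=\mathbf 1\oplus X,\qquad \Omega=1\oplus0,\qquad \omega_X(a)=\langle\Omega,a\Omega\rangle\quad(a\in L(H_X)).$$
If $K$ is a correspondence of this form, we write $K^\circ=K\ominus\Omega B$.

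A *state* on $A$ is a map $\varphi=\omega_X\circ\rho$, where $X\in\mathcal C$ and $\rho\colon A\to L(H_X)$ is a homomorphism. Restricting $\rho$ to the closure of $\Omega B+\rho(A)\Omega$ gives the GNS representation, which is unique up to a unitary morphism. For $B=\mathbb C$ and trivial $G$, our states are the restricted states of [GV24] with bounded GNS representation.

## 3. Universal products

**Definition 3.1.** A *universal product over $\mathcal C$* assigns to states $\varphi_k$ on $A_k$ ($k=1,2$) a state $\varphi_1\odot\varphi_2$ on $A_1\sqcup A_2$, subject to the following conditions.

* *Universality:* $(\varphi_1\circ h_1)\odot(\varphi_2\circ h_2)=(\varphi_1\odot\varphi_2)\circ(h_1\sqcup h_2)$ for all homomorphisms $h_k$ into $A_k$.
* *Associativity:* $(\varphi_1\odot\varphi_2)\odot\varphi_3=\varphi_1\odot(\varphi_2\odot\varphi_3)$.
* *Restriction:* $\varphi_1\odot\varphi_2$ restricts to $\varphi_k$ on $A_k$.
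* *Normality:* $L(H_X)$ and $L(H_Y)$ act normally on the GNS module of $\omega_X\odot\omega_Y$.

Positivity is built in, since the product is a state. Normality is automatic in many cases (Remark 7.7). The *opposite* product $\varphi_1\odot^{\rm op}\varphi_2=\varphi_2\odot\varphi_1$ is again a universal product.

Fix a universal product. Let $F=F(X_1,\dots,X_n)$ be the GNS module of $\omega_{X_1}\odot\dots\odot\omega_{X_n}$, and let $\pi_k$ be the action of $L(H_{X_k})$ on it. For $x\in X_k$ and $T\in L(X_k)$, put
$$\ell_k(x)=\pi_k(|x\rangle\langle\Omega|),\quad P_k=\pi_k(|\Omega\rangle\langle\Omega|),\quad \pi_k(T)=\pi_k(0\oplus T),\quad E_k=\pi_k(e_{X_k}).$$
Then $P_k\Omega=\Omega$ and $\ell_k(x)^*\ell_k(y)=\langle x,y\rangle P_k$. We identify $X_k$ with $\ell_k(X_k)\Omega\subset F^\circ$. There are contractive morphisms
$$L_k(x\otimes v)=\ell_k(x)v,\qquad W_{k_1\dots k_m}(x_1\otimes\dots\otimes x_m)=\ell_{k_1}(x_1)\cdots\ell_{k_m}(x_m)\Omega,$$
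and $L_k^*L_k=1\otimes P_k$. Polynomials in these operators will have no constant term.

**Lemma 3.2.**

1. Isometric morphisms $X_k\to X_k'$ induce an embedding $F(X_1,\dots,X_n)\subset F(X_1',\dots,X_n')$ that intertwines the corresponding operators. The same holds for inserting further arguments.
2. Let $J$ be an interval of indices and $F_J=F((X_j)_{j\in J})$. Replace the arguments in $J$ by the single argument $F_J^\circ$, whose operators we denote $\pi_J,\ell_J,P_J,E_J$. Then $F\subset F(\dots,F_J^\circ,\dots)$. For $j\in J$, the operator $\pi_j(a)$ acts as the image under $\pi_J$ of the operator $\pi_j(a)$ on $F_J$.

*Proof.* For (1), apply universality to the state preserving homomorphisms $a\mapsto(1\oplus u)a(1\oplus u)^*$, where $u$ is the given isometry. For inserted arguments, use also associativity and restriction. For (2), note that $\odot_{j\in J}\,\omega_{X_j}=\omega_{F_J^\circ}\circ\bigsqcup_j\pi_j$, and apply associativity and universality. In each case the embedding comes from uniqueness of the GNS representation. ∎

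We refer to (2) as *grouping* $J$. In particular, polynomial relations that hold on $F_J$ also hold on $F$.

**Lemma 3.3.**

1. Let $X_k=U\oplus U'$ and $v\in F(\dots,U,\dots)$. Then $\pi_k(e_{U'})v=0$. Hence $\pi_k(a)v=\pi_k(ae_{\mathbf 1\oplus U})v$ for all $a$.
2. Let $J$ be an interval and $v\in F((X_k)_{k\notin J})$. Then $E_Jv=0$. If $a$ is a polynomial in the operators with indices in $J$ and $a\Omega\in F_J^\circ$, then $av=\ell_J(a\Omega)v$.

*Proof.* There are $N$ embeddings of $X_k$ into $U\oplus U'^{\oplus N}$, and they agree on $U$. Let $e_1,\dots,e_N$ be the projections onto the copies of $U'$. By Lemma 3.2,
$$N\langle v,\pi_k(e_{U'})v\rangle=\sum_{i=1}^N\langle v,\pi_k(e_i)v\rangle\le\langle v,v\rangle .$$
As $N$ is arbitrary, (1) follows. For (2), group $J$ and take $U=0$. ∎

In particular, the subobjects $X_1,\dots,X_n$ of $F^\circ$ are mutually orthogonal.

## 4. Basic coefficients: necessary conditions

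**Definition 4.1.** The *basic coefficients* of $\odot$ are the following morphisms:

* $p_X$ is the compression of $P_1$ to $X\subset F(0,X)$;
* $q_X$ is the compression of $P_2$ to $X\subset F(X,0)$;
* $c_{X,Y}=W_{21}^*W_{12}\colon X\otimes Y\to Y\otimes X$, computed in $F(X,Y)$.

They are natural by Lemma 3.2 and Observation 2.1. In the scalar case, $p$ and $q$ are the nesting coefficient $\nu$ of [GV24] for the two orders of the blocks, and $c$ is the crossing coefficient $\xi$.

For natural projections $p,q$, let $\mathcal P=\{X:p_X=1\}$ and $\mathcal Q=\{X:q_X=1\}$.

**Definition 4.2.** A triple $(p,q,c)$ of natural families is *admissible* if all $p_X$, all $q_X$ and $z:=c_{\mathbf 1,\mathbf 1}\in Z(B)$ are projections, and the following relations hold.

**(A1)** For all $X,Y$,
$$c_{X,Y}^*c_{X,Y}=z(q_X\otimes p_Y),\qquad c_{X,Y}c_{X,Y}^*=z(p_Y\otimes q_X).$$

**(A2)** For $r\in\{p,q\}$, all $X$, and all $Y\in\mathcal P\cup\mathcal Q$,
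$$r_{X\otimes Y}=(1-z)(r_X\otimes1)+z(r_X\otimes r_Y).$$

**(A3)** For $X,X'\in\mathcal Q$ and $Y,Y'\in\mathcal P$,
$$c_{X,Y\otimes Y'}=(1\otimes c_{X,Y'})(c_{X,Y}\otimes1),\qquad c_{X\otimes X',Y}=(c_{X,Y}\otimes1)(1\otimes c_{X',Y}).$$

The opposite product has coefficients $(q,p,c^{\rm op})$, where $c^{\rm op}_{X,Y}=c_{Y,X}^*$. This operation preserves admissibility.

**Theorem 4.3.** *The basic coefficients of a universal product are admissible.*

The proof rests on two lemmas.

**Lemma 4.4.** The morphisms $p_X,q_X$ are projections. On $F=F(X_1,X_2)$,
$$P_1+\pi_1(q)=P_2+\pi_2(p),\tag{4.1}$$
$$1\oplus p_{F^\circ}=P_1+\pi_1(p),\qquad 1\oplus q_{F^\circ}=P_2+\pi_2(q).\tag{4.2}$$

*Proof.* We have $P_1=P_2$ on $F(0,0)=\mathbf 1$, and hence on $F(0,0,X)$. Group $J=\{2,3\}$. By definition, $p_{F_J^\circ}$ is the compression of $P_1$ to $F_J^\circ$. Since $P_1=P_2$ leaves $F_J^\circ$ invariant, $p_{F_J^\circ}$ is the projection $P_2|_{F_J^\circ}$. By naturality, it leaves $X$ invariant and restricts to $p_X$.

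Thus $p_X$ is a projection and $F(0,X)=H_X$. On this module,
$$P_1=1\oplus p_X=P_2+\pi_2(p).$$
The opposite statement holds for $q$ and $F(X,0)$.

Now insert an argument $0$ between $X_1$ and $X_2$, and compute its projection $P$ by grouping it with either neighbour. This gives (4.1). Next insert $0$ in front of $X_1$. Grouping it with $X_1$ gives $P=P_1+\pi_1(p)$, while grouping $X_1$ with $X_2$ gives $P=1\oplus p_{F^\circ}$. This is the first identity of (4.2), and the second is its opposite. ∎

It follows that $W_{12}^*W_{12}=1\otimes p_Y$ and $W_{21}^*W_{21}=1\otimes q_X$ for $F(X,Y)$. So these two maps are partial isometries, and naturality gives
$$c_{X,Y}=c_{X,Y}(q_X\otimes p_Y).\tag{4.3}$$

**Lemma 4.5.** In $F(X,Y)$ we have $E_2W_{12}=W_{21}c_{X,Y}$.

*Proof.* Fix $x\in X$ and $y,y'\in Y$. In $F(X,Y,Y)$, consider
$$u_j=\ell_j(y')^*\ell_1(x)\ell_j(y)\Omega\qquad(j=2,3).$$
We show that $u_2=u_3$ and deduce that $u_2\in X$.

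Group $J=\{2,3\}$. Then $F_J^\circ$ contains $Y\oplus Y$. For $\eta\in\mathbb C^2$, write $y^\eta=\eta_1y\oplus\eta_2y$. The map
$$f(\eta,\theta)=\ell_J(y'^{\,\eta})^*\ell_1(x)\ell_J(y^\theta)\Omega$$
is sesquilinear. By Lemma 3.3(1), it vanishes when $\eta\perp\theta$, so $f(\eta,\eta)$ is the same for all unit vectors $\eta$. By Lemma 3.3(1) again, the two standard basis vectors give $u_2$ and $u_3$. Hence $u_2=u_3$.

Now group $I=\{1,2\}$, and write $F_I^\circ=X\oplus U'$. By Lemma 3.3(2),
$$u_3=\ell_3(y')^*\ell_I(x)\ell_3(y)\Omega.$$
So $\pi_I(e_{U'})u_3=0$ by Lemma 3.3(1). As $u_3=u_2\in F_I$, this means $u_2\in\mathbf 1\oplus X$. Moreover $\langle\Omega,u_2\rangle=0$, because $E_1\ell_2(y')\Omega=0$. Thus $u_2\in X$.

Consequently, for every $y''\in Y$, the vector
$$\pi_2(|y''\rangle\langle y'|)W_{12}(x\otimes y)=\ell_2(y'')u_2$$
lies in the range of $W_{21}$. By normality, so does $E_2W_{12}(x\otimes y)$. Therefore $E_2W_{12}=W_{21}W_{21}^*E_2W_{12}=W_{21}c$. ∎

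*Proof of Theorem 4.3.* **(A3).** Work in $F(X,Y,Z)$ with $X\in\mathcal Q$, $Z\in\mathcal P$ and $Y$ arbitrary. We compute $E_2W_{123}$ in two ways.

Group $I=\{1,2\}$. By Lemmas 3.3(2) and 4.5,
$$E_2W_{123}=W_{213}(c_{X,Y}\otimes1),$$
and $W_{213}=W_{I3}(W_{21}\otimes1)$ is an isometry. The same grouping gives $P_2W_{13}=W_{13}$, since $q_X=1$.

Group $J=\{2,3\}$. Then $W_{123}=W_{1J}(1\otimes W_{23})$, and $W_{231}=W_{J1}(W_{23}\otimes1)$ is an isometry. Lemma 4.5 and naturality give $E_JW_{123}=W_{231}c_{X,Y\otimes Z}$. Since $E_2=E_2E_J$ and $E_2W_{231}=W_{231}$, we obtain
$$W_{213}(c_{X,Y}\otimes1)=W_{231}c_{X,Y\otimes Z}.$$
We have $W_{231}^*W_{213}=1\otimes W_{31}^*P_2W_{13}=1\otimes c_{X,Z}$. Hence
$$c_{X,Y\otimes Z}=(1\otimes c_{X,Z})(c_{X,Y}\otimes1),\qquad c_{X,Y\otimes Z}^*c_{X,Y\otimes Z}=c_{X,Y}^*c_{X,Y}\otimes1.\tag{4.4}$$
By (4.3), these identities hold for arbitrary $X$ as well. The first one and its opposite give (A3).

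**(A1).** Take $X=Y=\mathbf 1$ and $Z=p_{\mathbf 1}B$ in the first identity of (4.4). Since $z=zp_{\mathbf 1}$, we get $z=z^2$. So the central element $z$ is a projection.

Take $Y=\mathbf 1$ in the second identity. Together with (4.3) and the opposite statement, this gives, for all $X,Z$,
$$c_{X,Z}^*c_{X,Z}=c_{X,\mathbf 1}^*c_{X,\mathbf 1}\otimes p_Z,\qquad c_{X,Z}c_{X,Z}^*=c_{\mathbf 1,Z}c_{\mathbf 1,Z}^*\otimes q_X.\tag{4.5}$$
In particular, $c_{\mathbf 1,Z}^*c_{\mathbf 1,Z}=zp_Z$ and $c_{X,\mathbf 1}c_{X,\mathbf 1}^*=zq_X$. The endomorphisms $c_{\mathbf 1,Z}$ and $c_{X,\mathbf 1}$ are natural, so they commute with their adjoints. Substituting into (4.5) proves (A1).

**(A2).** Let $Y\in\mathcal P$, so that $W=W_{12}\colon X\otimes Y\to F(X,Y)^\circ$ is an isometric morphism. Compressing the first identity of (4.2) by $W$ gives $p_{X\otimes Y}=p_X\otimes1$, as required.

By (4.1) and (4.2),
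$$1\oplus q_{F^\circ}=P_1+\pi_1(q_X)-\pi_2(1_Y-q_Y).$$
Lemma 4.5, naturality and (A1) give
$$W^*\pi_2(1_Y-q_Y)W=c^*\big((1-q_Y)\otimes1\big)c=z\big(q_X\otimes(1-q_Y)\big).$$
Thus $q_{X\otimes Y}=q_X\otimes1-z(q_X\otimes(1-q_Y))$, which is (A2) for $q$. The case $Y\in\mathcal Q$ is the opposite statement. ∎

## 5. Classification of admissible triples

**Lemma 5.1.** For an admissible triple, the left and right actions of $Z(B)$ agree on $zqX$ and on $zpX$.

*Proof.* By naturality in the second variable, $c_{X,\mathbf 1}(xb)=b\,c_{X,\mathbf 1}(x)$ for $b\in Z(B)$. The map $c_{X,\mathbf 1}$ is right linear, so the two actions agree on its range. By (A1), $z\le p_{\mathbf 1}q_{\mathbf 1}$ and this range is $zqX$. The other claim is the opposite one. ∎

A *unitary braiding* of a tensor category is a natural family of unitaries satisfying both identities of (A3) for all objects.

Call $\mathcal C$ *rigid* if $B$ is a factor and every object is a direct sum of irreducible objects that have conjugates in $\mathcal C$ in the sense of [LR97]. A *rigid subcategory* is a rigid subclass with the closure properties of Section 2. The continuous unitary representations of a compact group form a rigid $\mathcal C$. Every countably generated rigid C\*-tensor category with simple unit also gives an example, since it is equivalent to a category of bimodules over a II$_1$ factor [BHP12].

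**Theorem 5.2.** *Let $\mathcal C$ be rigid. The admissible triples are $(0,0,0)$ and*
$$(d,d,0),\qquad(0,d,0),\qquad(d,0,0),\qquad(d,d,c).$$
*Here $d_X$ is the projection onto the largest subobject of $X$ in a rigid subcategory $\mathcal D$, and $c$ is a unitary braiding of $\mathcal D$, extended by zero.*

*Proof.* By (A2), $r_{X\otimes Y}\le r_X\otimes1$ for $r\in\{p,q\}$ and $Y\in\mathcal P\cup\mathcal Q$. Suppose $r\neq0$. Taking $X=\mathbf 1$ and $Y\ne0$ with $r_Y=1$ shows $r_{\mathbf 1}=1$.

Let $Y\in\mathcal P\cup\mathcal Q$ be irreducible. Since $\mathbf 1\subset\overline Y\otimes Y$, the inequality forces $r_{\overline Y}=1$. Repeating the argument with $\overline Y$ gives $r_Y=1$. So the nonzero members of $\{p,q\}$ equal one projection $d$. Its class $\mathcal D$ is closed under conjugates and, by (A2), under tensor products.

We have $z\in\{0,1\}$. If $z=0$, then $c=0$. If $z=1$, then (A1) and (A3) say that $p=q=d$ and that $c$ is a unitary braiding of $\mathcal D$.

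Conversely, only (A2) needs checking, and it amounts to $d_{X\otimes Y}=d_X\otimes1$ for irreducible $X\in\mathcal C$ and $Y\in\mathcal D$. This is clear if $X\in\mathcal D$. If $X\otimes Y$ contains an irreducible $U\in\mathcal D$, then Frobenius reciprocity gives $X\subset U\otimes\overline Y$, so $X\in\mathcal D$. Hence both sides vanish for $X\notin\mathcal D$. ∎

A nontrivial centre allows more solutions.

**Theorem 5.3.** *Let $B=\mathbb C^n$, let $G$ be trivial, and let $\mathcal C$ contain all correspondences. An admissible triple amounts to a subset $Z\subset[n]=\{1,\dots,n\}$ and two maps $P,Q$ from $[n]\setminus Z$ to its power set such that*
$$t\in P(s)\cup Q(s)\ \Longrightarrow\ P(t)=P(s)\text{ and }Q(t)=Q(s).\tag{5.1}$$
*The numbers of these triples, $5,40,413,\dots$, have exponential generating function $\exp(2x+e^{4x}-e^x)$.*

*Proof.* The irreducible objects are the one-dimensional $S_{ts}$ with left support $t$ and right support $s$, and $S_{ut}\otimes S_{ts}=S_{us}$. Put $P(s)=\{t:S_{ts}\in\mathcal P\}$, define $Q(s)$ likewise, and let $Z$ be the support of $z$.

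By Lemma 5.1, $t\in Z\cap(P(s)\cup Q(s))$ implies $t=s$. If $s\in Z$, then $s\in P(s)\cap Q(s)$ by (A1). If also $t\in P(s)\cup Q(s)$, then (A2) for $S_{st}\otimes S_{ts}$ gives $s\in P(t)$, so $t=s$. Thus $P(s)=Q(s)=\{s\}$ on $Z$.

The map $c$ must be the identity on $S_{ss}\otimes S_{ss}$ for $s\in Z$, and zero for all other pairs of irreducibles. With these choices (A1) and (A3) hold, and (A2) is exactly (5.1).

To count, partition $[n]\setminus Z$ into the fibres of $(P,Q)$. Condition (5.1) says that the value on each fibre is a pair of subsets of that fibre. The set $Z$ and the fibre of $(\emptyset,\emptyset)$ contribute $e^x$ each. Any other fibre of size $m$ has $4^m-1$ possible values, and these fibres contribute $\exp(e^{4x}-e^x)$. ∎

**Lemma 5.4.** Let $\mathcal C$ contain all correspondences, and let $(1,1,c)$ be admissible with $c\ne0$. Then $B$ is a type I factor.

*Proof.* Represent $B$ faithfully and normally on a Hilbert space $K$. Let $X$ be the self-dual completion of $K\otimes B$, with left action on $K$ and trivial $G$-action. For a central projection $e\ne0,1$, we have $eX(1-e)\ne0$. So Lemma 5.1 shows first that $z=1$, and then that $B$ is a factor.

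Identify $X\otimes X$ with the completion of $K\otimes K\otimes B$. Each $b'$ in the commutant $B'$ defines an endomorphism of $X$. The unitary $c_{X,X}$ is a bimodule map and is natural. It therefore conjugates $bb'\otimes1\otimes1$ to $b\otimes b'\otimes1$ for $b\in B$ and $b'\in B'$. As $B$ and $B'$ generate $L(K)$, we get $B\,\overline\otimes\,B'\cong L(K)$. Hence $B$ is of type I. ∎

## 6. Mixed moments

We attach a module to each admissible triple and each pair $X_1,X_2$. Split $X_1$ into a tensor, a free and a Boolean part,
$$X_1^t=zqX_1,\qquad X_1^f=(1-z)qX_1,\qquad X_1^b=(1-q)X_1.$$
Split $X_2$ in the same way, with $p$ in place of $q$. Write $k'=3-k$.

By Lemma 5.1, $X_k^t=X_k^tz$, so $X_k^t\otimes X_{k'}^f=0$. By (A1), $c$ maps $X_1^t\otimes X_2^t$ unitarily onto $X_2^t\otimes X_1^t$ and vanishes on the complement. We identify these two objects through $c$.

Let $N_1,N_2$ be the direct sums of finite alternating tensor products obtained by expanding
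$$N_k=\mathbf 1\oplus X_{k'}^t\oplus(X_{k'}^f\otimes N_{k'}).$$
Define
$$M(X_1,X_2)=\mathbf 1\oplus X_1^t\oplus X_2^t\oplus(X_1^t\otimes X_2^t)\oplus\bigoplus_{k=1,2}(X_k^f\oplus X_k^b)\otimes N_k .$$
Since $X_k^t\otimes N_k=X_k^t\oplus(X_k^t\otimes X_{k'}^t)$, rearranging the summands gives, for each $k$,
$$M=(H_{X_k}\otimes N_k)\oplus(X_{k'}^b\otimes N_{k'}).\tag{6.1}$$
Let $a\in L(H_{X_k})$ act on $M$ as $\pi_k(a)=(a\otimes1)\oplus0$.

Suppose now that the triple comes from a universal product. Consider a word
$$w=\ell_{k_1}(x_1)\cdots\ell_{k_n}(x_n)\Omega\in F(X_1,X_2)$$
with alternating indices. Call it *reduced* if $n=1$, or if $n\ge2$ and
$$x_1\in X_{k_1}^f\oplus X_{k_1}^b,\qquad x_j\in X_{k_j}^f\ \ (1<j<n),\qquad x_n\in X_{k_n}^t\oplus X_{k_n}^f .$$

**Lemma 6.1.** Every reduced word satisfies $E_{k_1'}w=0$. Moreover, $P_{k_1'}w=w$ if $x_1\in X_{k_1}^t\oplus X_{k_1}^f$, and $P_{k_1'}w=0$ if $x_1\in X_{k_1}^b$.

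*Proof.* The second assertion follows from the first and (4.1). We prove the first by induction on $n$, for all $X_1,X_2$ at once. We treat $k_1=1$; the other case is opposite. The case $n=1$ is Lemma 3.3. The case $n=2$ is Lemma 4.5, because $c(x_1\otimes x_2)=0$. Let $n\ge3$.

*Step 1: separating the letters.* Replace $X_k$ by $X_k\otimes\mathbb C^n$ and $x_j$ by $x_j\otimes\eta_j$. Then $E_2w$ depends multilinearly on $(\eta_1,\dots,\eta_n)$. A complex polynomial on $M_n(\mathbb C)$ that vanishes on the unitary group is zero. So it suffices to treat orthonormal $\eta_j$; the original word is recovered by taking all $\eta_j$ equal.

By Lemmas 3.2 and 3.3, we may thus assume
$$X_1=\bigoplus_{j\text{ odd}}Z_j,\qquad X_2=\bigoplus_{j\text{ even}}Z_j,\qquad x_j\in Z_j.$$
Fix an even $m$. We must show that $\pi_2(e_{Z_m})w=0$.

*Step 2: passing to four algebras.* Consider
$$F(X_1\ominus Z_1,\ Z_1,\ Z_m,\ X_2\ominus Z_m),$$
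with indices $\alpha<\beta<\gamma<\delta$. Group $I=\{\alpha,\beta\}$ and $J=\{\gamma,\delta\}$. Then $X_1\subset F_I^\circ$ and $X_2\subset F_J^\circ$, so we may regard $w$ as a word in $\ell_I$ and $\ell_J$.

Let $w_j$ be the tail of $w$ starting with $x_j$, and put $w_{n+1}=\Omega$. By induction, $w_{j+1}$ is fixed by $P_I$ for odd $j$, and by $P_J$ for even $j$. We also have $\ell_i(x)P_I=\ell_I(x)$ for $i\in I$, and likewise for $J$.

Hence each $w_j$ equals the corresponding word in the four algebras. In that word, $x_1$ is created by $\ell_\beta$, $x_m$ by $\ell_\gamma$, and every other letter by $\ell_\alpha$ or $\ell_\delta$. Since $e_{Z_m}\le E_\gamma$ on $F_J$, it suffices to prove $E_\gamma w=0$.

If $m>2$, this grouping also gives
$$E_\gamma w_2=\ell_J\big(E_\gamma\ell_\delta(x_2)\Omega\big)w_3=0.\tag{6.2}$$

*Step 3: regrouping.* Now group $S=\{\beta,\gamma\}$ instead. The vector $w_{m+1}$ involves only $\alpha$ and $\delta$. If $m=2$, Lemma 3.3(2) and the case $n=2$ give
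$$E_\gamma w=\ell_S\big(E_\gamma\ell_\beta(x_1)\ell_\gamma(x_2)\Omega\big)w_3=0.$$

If $m>2$, then $w_m=\ell_S(x_m)w_{m+1}$, so $w_2$ uses only the summand $Z_m$ of $F_S^\circ$. Put $a=E_\gamma\ell_\beta(x_1)\in L(F_S)$. By Lemma 3.3(1),
$$E_\gamma w=\pi_S(ae_{\mathbf 1})w_2+\pi_S(ae_{Z_m})w_2 .$$
The first term vanishes because $a\Omega=0$. The second vanishes by (6.2), since $e_{Z_m}\le E_\gamma$ on $F_S$. ∎

**Theorem 6.2.** *The state $\omega_{X_1}\odot\omega_{X_2}$ is the vacuum state of $M(X_1,X_2)$. Consequently, a universal product is determined by its basic coefficients.*

*Proof.* Let $M_0\subset M$ be the algebraic direct sum of the finite tensor products that make up $M$. It is invariant under both representations. Define $V\colon M_0\to F(X_1,X_2)$ by $V\Omega=\Omega$ and by the maps $W_{k_1\dots k_n}$.

This is consistent with our identification. Indeed, on $X_1^t\otimes X_2^t$ both $W_{12}$ and $E_2W_{12}=W_{21}c$ are isometric, so $W_{12}=W_{21}c$ there.

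For $\xi\in N_k\cap M_0$, Lemma 6.1 gives $P_kV\xi=V\xi$. Hence
$$V(h\otimes\xi)=\pi_k(|h\rangle\langle\Omega|)V\xi\qquad(h\in H_{X_k}).$$
On the summands of $X_{k'}^b\otimes N_{k'}$, the same lemma gives $(P_k+E_k)V=0$. By (6.1), $V$ intertwines both representations.

Since $\langle\Omega,V\xi\rangle=\langle\Omega,\xi\rangle$, the vacuum states agree. Every state has the form $\omega_X\circ\rho$, so universality gives the last claim. ∎

## 7. Reconstruction of universal products from basic coefficients

Fix an admissible triple. The module $M$ provides positivity, and the remaining issue is associativity. We derive it from commutation relations of Wick type, modelled on those in [BS94, JSW95].

A *Wick system* for $X_1,\dots,X_n$ is a correspondence $K=\mathbf 1\oplus K^\circ$ with normal homomorphisms $\pi_k\colon L(H_{X_k})\to L(K)$ satisfying, in the notation of Section 3:

**(W1)** $P_k\Omega=\Omega$ for all $k$.

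**(W2)** $P_k+\pi_k(q)=P_{k+1}+\pi_{k+1}(p)$ for $k<n$.

**(W3)** $L_j^*L_i=(1\otimes L_i)(c_{X_i,X_j}\otimes1)(1\otimes L_j^*)$ for $i<j$.

Taking adjoints in (W3) shows that reversing the order of the indices gives a Wick system for the opposite triple.

**Lemma 7.1.** All Wick systems for $X_1,\dots,X_n$ have the same vacuum state.

*Proof.* Put $T_m=(X_1\oplus\dots\oplus X_n)^{\otimes m}$ and $T_{-1}=0$. Let $W\colon T_m\to K$ be given by the maps $W_{k_1\dots k_m}$. We construct morphisms $D_j\colon T_m\to X_j\otimes T_{m-1}$ and $R_j\colon T_m\to T_m$, independent of the system, such that
$$L_j^*W=(1\otimes W)D_j,\qquad P_jW=WR_j.$$
For $m=0$, take $D_j=0$ and $R_j=1$.

For $m>0$, consider the summand $X_i\otimes T_{m-1}$, on which $W=L_i(1\otimes W)$. There we take $D_i=1\otimes R_i$. For $j>i$, (W3) allows us to take $D_j=(c_{X_i,X_j}\otimes1)(1\otimes D_j)$. For $j<i$, we use $c_{X_j,X_i}^*$ instead.

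The identity $\pi_j(T)=L_j(T\otimes1)L_j^*$ holds for $T=|x\rangle\langle y|$, and by normality for all $T\in L(X_j)$. Therefore
$$\pi_j(T)W=W(T\otimes1)D_j.\tag{7.1}$$
On our summand $P_iW=0$. By (W2), $P_j-P_i$ is a signed sum of operators $\pi_k(p)$ and $\pi_k(q)$. So (7.1) provides $R_j$, which completes the induction.

Every $\pi_j(a)$ has the form $bP_j+\ell_j(x)+\ell_j(y)^*+\pi_j(T)$, and $\ell_j(y)^*=(\langle y|\otimes1)L_j^*$. Thus any product of such operators sends $\Omega$ to $W\xi$, for a finite sum $\xi\in\bigoplus_mT_m$ that is independent of the system. The vacuum expectation is the component of $\xi$ in $T_0=B$. ∎

**Lemma 7.2.** In $M=M(X_1,X_2)$ we have $N_1^\circ\in\mathcal P$ and $N_2^\circ\in\mathcal Q$. The identities (4.1) and (4.2) hold with $M$ in place of $F$.

*Proof.* Since $zX_k^f=0$, (A2) gives $X_2^f\otimes U\in\mathcal P$ and $X_1^f\otimes U\in\mathcal Q$ for $U\in\mathcal P\cup\mathcal Q$. The first claim follows by induction on the length of the summands.

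By (6.1), both sides of (4.1) project onto the complement of $(X_1^b\otimes N_1)\oplus(X_2^b\otimes N_2)$.

Finally, write
$$M^\circ=N_2^\circ\oplus(X_2\otimes N_2)\oplus(X_1^b\otimes N_1).$$
By the first claim and (A2), $q_{M^\circ}$ acts on these summands as $1$, $q_{X_2}\otimes1$ and $0$. So does $P_2+\pi_2(q)$. The identity for $p$ is the opposite one. ∎

**Lemma 7.3.** Let $U_0\subset U$ with $U_0\in\mathcal P\cup\mathcal Q$. Let $\Lambda\colon X\otimes H_U\to U$ be a morphism that vanishes on $X\otimes(U\ominus U_0)$. On
$$K=M(U,Y)=(H_U\otimes N_1)\oplus(Y^b\otimes N_2),$$
define $L=(\Lambda\otimes1)\oplus0\colon X\otimes K\to K$. Then
$$L_2^*L=(1\otimes L)(c_{X,Y}\otimes1)(1\otimes L_2^*).$$

*Proof.* Decompose
$$K=H_U\oplus(H_U\otimes Y^t)\oplus(H_U\otimes Y^f\otimes N_2)\oplus(Y^b\otimes N_2).$$
The map $L_2^*$ is the projection onto $Y\otimes N_2$, followed by the inclusion into $Y\otimes K$.

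It vanishes on $H_U$ and on $U\otimes Y^f\otimes N_2$. As $\Lambda$ takes values in $U$, the left side of the claim vanishes on $X$ tensored with the first, third or fourth summand. The right side vanishes there too, because $L_2^*$ maps these summands into $(Y^f\oplus Y^b)\otimes K$, and $c_{X,Y}$ is zero on $X\otimes(Y^f\oplus Y^b)$.

On the second summand, $L_2^*$ is the map
$$\hat c=1_{Y^t}\oplus c_{U,Y^t}\colon H_U\otimes Y^t\to Y^t\otimes H_U .$$
By naturality, the claim becomes
$$(1\otimes\Lambda)\,c_{X\otimes H_U,Y^t}=(1\otimes\Lambda)(c_{X,Y^t}\otimes1)(1\otimes\hat c).$$
This is clear on $X\otimes\mathbf 1\otimes Y^t$, and both sides vanish on $X\otimes(U\ominus U_0)\otimes Y^t$. It remains to check
$$c_{X\otimes U_0,Y^t}=(c_{X,Y^t}\otimes1)(1\otimes c_{U_0,Y^t}).$$
By (A2), $zq_{X\otimes U_0}=z(q_X\otimes q_{U_0})$. So by (A1), both sides vanish on the complement of $qX\otimes qU_0\otimes Y^t$. On that subobject they agree by (A3). ∎

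**Theorem 7.4.** *For every $B$, $G$ and $\mathcal C$, passing to the basic coefficients is a bijection from universal products over $\mathcal C$ onto admissible triples. The product associated with a triple is given, for $\varphi_k=\omega_{X_k}\circ\rho_k$, by*
$$(\varphi_1\odot\varphi_2)(a)=\big\langle\Omega,(\pi_1\rho_1\sqcup\pi_2\rho_2)(a)\,\Omega\big\rangle_{M(X_1,X_2)}.\tag{7.2}$$

*Proof.* By Theorems 4.3 and 6.2, the map takes values in admissible triples and is injective. Let an admissible triple be given.

By naturality, isometric morphisms of the $X_k$ induce isometries of the modules $M$ that respect (6.1). Hence (7.2) is unchanged when $\rho_k$ is replaced by its GNS subrepresentation. So (7.2) is well defined, and it is a state because $M\in\mathcal C$.

Universality, restriction and normality are immediate from the formula. The basic coefficients are the given ones. Indeed, $P_1$ and $P_2$ project onto $N_1$ and $N_2$, whose parts of length one are $pX_2$ and $qX_1$, and $W_{21}^*W_{12}=c$ by construction.

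It remains to prove associativity. First, $M=M(X_1,X_2)$ is a Wick system. Condition (W1) is clear, and (W2) is in Lemma 7.2. Condition (W3) is Lemma 7.3 with $U=X=X_1$, $U_0=0$ and $\Lambda(x\otimes\Omega)=x$.

Next consider $K=M(M^\circ,X_3)$, whose vacuum state is $(\omega_{X_1}\odot\omega_{X_2})\odot\omega_{X_3}$. We check that it is a Wick system for $X_1,X_2,X_3$. Normality and (W1) are clear.

* The first two algebras act on $K$ by amplifying their actions on $M$ and adding a zero summand. So (W2) and (W3) hold for the indices $1,2$.
* Condition (W2) for the indices $2,3$ follows from (4.2) on $M$ and (4.1) on $K$.
* Condition (W3) for the indices $i,3$ is Lemma 7.3, with $U=M^\circ$ and with $\Lambda$ the map $L_i$ of $M$. Here $U_0$ is the subobject $N_i^\circ$ of $M^\circ$, which lies in $\mathcal P\cup\mathcal Q$ by Lemma 7.2.

The same argument for the opposite triple shows that $M(X_1,M(X_2,X_3)^\circ)$ is a Wick system for $X_1,X_2,X_3$. By Lemma 7.1, the two bracketings give the same state. Universality extends this to arbitrary states. ∎

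Combining Theorems 5.2 and 7.4 gives the analogue of Muraki's list.

**Corollary 7.5.** *Over a rigid $\mathcal C$, the universal products are exactly the following, and they are pairwise distinct:*

* *the Boolean product $(0,0,0)$;*
* *for each rigid subcategory $\mathcal D$, the $\mathcal D$-free product $(d,d,0)$, the $\mathcal D$-monotone product $(0,d,0)$ and the $\mathcal D$-antimonotone product $(d,0,0)$;*
* *for each rigid subcategory $\mathcal D$ and each unitary braiding $c$ of $\mathcal D$, the braided product $(d,d,c)$.*

**Example 7.6.** Let $B=\mathbb C$ and $G=\mathbb Z_n$, so that algebras are $\mathbb Z_n$-graded. Rigid subcategories correspond to subgroups of the dual group, and their unitary braidings to bicharacters. There are therefore
$$1+\sum_{m\mid n}(3+m)$$
universal products. For $n=1$ these are Muraki's five. For $n=2$ there are ten: those five, the Fermi product, and four products for which $\mathcal D$ consists of the even spaces.

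In the free and braided products among these last four, let $a_1,a_2$ be odd self-adjoint elements of the two algebras. Then $a_k$ maps the even part of $M$ into $X_k^b\otimes N_k$, where $a_{k'}$ vanishes. So $(a_1+a_2)^2=a_1^2+a_2^2$ on the even part. Its distribution is the free, respectively classical, convolution of those of $a_1^2$ and $a_2^2$. The first operation is the rectangular free convolution of ratio zero of Benaych-Georges [BG09].

**Remark 7.7.** Normality can be dropped from Definition 3.1 if every object is a direct sum of objects that are finitely generated as right modules. This covers continuous representations of compact groups, and finite-dimensional $B$ with trivial $G$.

Indeed, the axiom was used only at the end of Lemma 4.5. There it suffices to take $y$ in a finitely generated subobject $Y_0$. By Lemma 3.3 we may replace $E_2$ by $\pi_2(e_{Y_0})$, and $e_{Y_0}$ is a finite sum of operators $|y''\rangle\langle y'|$.

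## 8. Unit preserving universal products

As in [GV24], call $\odot$ *unit preserving* if $\varphi_1\odot\varphi_2$ vanishes on the ideal generated by $1_{A_1}-1_{A_2}$ whenever the $A_k$ are unital and $\varphi_k(1_{A_k})=1$.

**Lemma 8.1.** A universal product is unit preserving if and only if $p=q=1$.

*Proof.* If it is unit preserving, then $P_1=P_2+E_2$ on $F(0,X)$, so $p=1$. Likewise $q=1$.

Conversely, if $p=q=1$, then (4.1) says that $\pi_1$ and $\pi_2$ agree on the units. The GNS representations of unital states are unital, so the claim follows by universality. ∎

For the triple $(1,1,0)$, the module $M$ is the sum of all alternating tensor products, and (7.2) is Voiculescu's amalgamated free product [Voi85].

For a unitary braiding $c$ of $\mathcal C$, the triple $(1,1,c)$ gives $M=H_{X_1}\otimes H_{X_2}$, with $\pi_1(a)=a\otimes1$ and $\pi_2(a)=c^*(a\otimes1)c$. This is the braided tensor product.

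**Theorem 8.2.**

1. *If $B$ is a factor, the unit preserving universal products over any $\mathcal C$ are the amalgamated free product and the braided tensor products given by the unitary braidings of $\mathcal C$.*
2. *If $\mathcal C$ contains all correspondences and $B$ is not a type I factor, the amalgamated free product is the only unit preserving universal product.*
3. *If $B$ is a type I factor and $G$ is trivial, there is exactly one further unit preserving universal product, the tensor product over $B$.*

*Proof.* By Theorem 7.4 and Lemma 8.1, we must find the admissible triples $(1,1,c)$. For a factor, $z=0$ gives $c=0$, and $z=1$ gives precisely the unitary braidings. This proves (1). Claim (2) is Lemma 5.4.

In (3), every object is a multiple of $\mathbf 1$. By naturality, the only braiding is the flip of the multiplicity spaces. ∎

For example, free, Bose and Fermi independence are the only unit preserving $\mathbb Z_2$-graded independences.

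We turn to the problem in [MS17]. Let $\mathcal W_B$ be the category of pairs $(N,\psi)$, where $N$ is a von Neumann algebra containing $B$ unitally and $\psi\colon N\to B$ is a normal conditional expectation. Its morphisms are the normal unital homomorphisms that fix $B$ and preserve the expectations.

A monoidal structure $\boxtimes$ on $\mathcal W_B$ whose unit is the initial object $B$ has natural inclusions $\iota_k\colon N_k\to N_1\boxtimes N_2$. The case considered in [MS17] is $B=\mathbb C$.

**Corollary 8.3.** *For every such monoidal structure, one of the following holds.*

* *The algebras $\iota_1(N_1)$ and $\iota_2(N_2)$ are always free over $B$.*
* *$B$ is a type I factor, and they are always tensor independent over $B$.*

*Proof.* Let $G$ be trivial and let $\mathcal C$ contain all correspondences. Realize states as $\varphi_k=\psi_k\circ\rho_k$, with $\rho_k\colon A_k\to N_k$ and $(N_k,\psi_k)\in\mathcal W_B$. Define $\varphi_1\odot\varphi_2$ by composing the expectation of $N_1\boxtimes N_2$ with $\iota_1\rho_1\sqcup\iota_2\rho_2$.

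This does not depend on the realizations. By naturality of the inclusions, we may first replace $N_k$ by the von Neumann subalgebra generated by $B$ and $\rho_k(A_k)$. We may then replace that subalgebra by its image in its GNS representation, and the result depends only on $\varphi_k$.

Universality and restriction follow. The state $\varphi_1\odot\varphi_2$ is realized in $N_1\boxtimes N_2$, and the associator respects the inclusions by naturality and coherence. Hence $\odot$ is associative. It is normal and unit preserving because the $\iota_k$ are normal and unital. Theorem 8.2 now applies. ∎

## 9. Summary and outlook

Universal products of operator-valued and invariant states are classified by admissible triples $(p,q,c)$, and each has an explicit Hilbert module model. Over a factor, a unit preserving independence other than freeness is the same thing as a unitary braiding. The following questions are not addressed here.

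* Does the classification persist when $B$ is only a C\*-algebra? Our proofs use that submodules are complemented.
* Does Theorem 8.2 hold for products defined only on tracial algebras, or only on faithful expectations? The states $\omega_X$ with $X\neq 0$ belong to neither class.
* How do braidings and subcategories interact with the several faces of [GV24], in particular for bifreeness with amalgamation?

## References

[BG09] F. Benaych-Georges, *Rectangular random matrices, related convolution*, Probab. Theory Related Fields 144 (2009).

[BGS02] A. Ben Ghorbal, M. Schürmann, *Non-commutative notions of stochastic independence*, Math. Proc. Cambridge Philos. Soc. 133 (2002).

[BHP12] A. Brothier, M. Hartglass, D. Penneys, *Rigid C\*-tensor categories of bimodules over interpolated free group factors*, J. Math. Phys. 53 (2012).

[BS94] M. Bożejko, R. Speicher, *Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces*, Math. Ann. 300 (1994).

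[Fra02] U. Franz, *What is stochastic independence?*, arXiv:math/0206017.

[GHU23] M. Gerhold, T. Hasebe, M. Ulrich, *Towards a classification of multi-faced independence: a representation-theoretic approach*, J. Funct. Anal. 285 (2023), 109907.

[Goo02] F. M. Goodman, *$\mathbb Z_n$-graded independence*, arXiv:math/0206296.

[GV24] M. Gerhold, P. Varšo, *Towards a classification of multi-faced independences: a combinatorial approach*, Algebr. Comb. 7 (2024), 679–711.

[JSW95] P. E. T. Jørgensen, L. M. Schmitt, R. F. Werner, *Positive representations of general commutation relations allowing Wick ordering*, J. Funct. Anal. 134 (1995).

[LR97] R. Longo, J. E. Roberts, *A theory of dimension*, K-Theory 11 (1997).

[MN97] J. Mingo, A. Nica, *Crossings of set-partitions and addition of graded-independent random variables*, Internat. J. Math. 8 (1997).

[MRW15] R. Meyer, S. Roy, S. L. Woronowicz, *Quantum group-twisted tensor products of C\*-algebras II*, arXiv:1501.04432.

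[MS17] S. Manzel, M. Schürmann, *Non-commutative stochastic independence and cumulants*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 20 (2017); section numbers refer to arXiv:1601.06779.

[Mur03] N. Muraki, *The five independences as natural products*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003).

[Mur13] N. Muraki, *A simple proof of the classification theorem for positive natural products*, Probab. Math. Statist. 33 (2013).

[Pas73] W. L. Paschke, *Inner product modules over B\*-algebras*, Trans. Amer. Math. Soc. 182 (1973).

[Rie74] M. A. Rieffel, *Morita equivalence for C\*-algebras and W\*-algebras*, J. Pure Appl. Algebra 5 (1974).

[Ske04] M. Skeide, *Independence and product systems*, in: Recent Developments in Stochastic Analysis and Related Topics, World Scientific, 2004.

[Spe97] R. Speicher, *On universal products*, Fields Inst. Commun. 12 (1997).

[Voi85] D. Voiculescu, *Symmetries of some reduced free product C\*-algebras*, Lecture Notes in Math. 1132, Springer, 1985.

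[Wor16] S. L. Woronowicz, *Monoidal category of C\*-algebras*, arXiv:1606.02071.
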